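\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\tO}{\tilde{o}}

\begin{document}

\title{Nathanson heights, coheights and widths in all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group of order $n$ and let $A\subseteq G$. The \emph{coheight} of $A$ is the length of the shortest nonempty product of elements of $A$ that equals the identity. We prove that a coheight of at least $600\sqrt n$ lies between $n/b$ and $n/b+(b-1)^2/b$ for some integer $b$, and we prove a matching statement for the width. The error terms are best possible. This extends the gap theorem conjectured by Nathanson and proved by Batson from small subsets of $\Z_p$ to all subsets of all finite groups. It contains Batson's conjecture for cyclic groups, and for large $n$ it gives the optimal constants in a theorem of Dukes, Hegarty and Herke on additive bases. We also prove that, in the same range, the Nathanson height of a generating set is exactly the number of edges that must be deleted to make its Cayley digraph acyclic. This equality can fail when the coheight is about $\sqrt n$. Both theorems extend to vertex-transitive digraphs.
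\end{abstract}

\section{Introduction}

Let $G$ be a group of order $n$, and let $A$ be a nonempty subset of $G$. Write $A^k$ for the set of products of $k$ elements of $A$. The \emph{coheight} of $A$ and, when $A$ generates $G$, the \emph{width} of $A$ are
$$h^c_G(A)=\min\{k\geq 1\mid 1\in A^k\},\qquad w_G(A)=\min\{k\geq 1\mid A\cup A^2\cup\dots\cup A^k=G\}.$$
For $x\in\Z_n$, let $[x]$ be its representative in $\{1,\dots,n\}$. The \emph{Nathanson height} of $A$ is
$$h_G(A)=\min\Big\{\sum_{a\in A}[\chi(a)]\;\Big|\;\chi:G\to\Z_n\mbox{ is a homomorphism}\Big\}.$$
If $G=\Z_p$ with $p$ prime and $A=\{a_1,\dots,a_d\}$ omits $0$, this is the usual height of the projective point $\langle a_1,\dots,a_d\rangle$.

In \cite{NS}, Nathanson and Sullivan introduced heights to study a conjecture of Chudnovsky, Seymour and Sullivan \cite{CSS} about $\beta(X)$, the least number of edges whose deletion leaves a digraph $X$ without directed cycles. They showed that the height of $A\subseteq\Z_p$ is an upper bound for $\beta$ of its Cayley digraph, and they observed gaps among the values of the height. Nathanson \cite{N} conjectured that all large heights on the projective line are close to $p,p/2,p/3,\dots$. After an asymptotic result of O'Bryant \cite{O}, Batson \cite{B} proved this by identifying the heights of hyperplanes with coheights. He showed that a $d$-element subset of $\Z_p$ has coheight either less than $3p^{(d-1)/d}+1$ or in an interval $[p/b,p/b+b)$. He proved a similar theorem for the width, and conjectured that both have analogues in every cyclic group. Dukes, Hegarty and Herke \cite{DHH} later proved that a basis of $\Z_n$ of order greater than $n/k$ has order within a constant $c_k$ of $n/b$ for some $b\leq k$. Hegarty \cite{H} asked for the optimal $c_k$.

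We show that these gaps depend neither on commutativity nor on the size of $A$, and we determine the error terms exactly.

\begin{theorem}\label{gapthm}
Let $G$ be a group of order $n$, and let $A$ be a nonempty subset of $G$.
\begin{enumerate}[(a)]
\item Either $h^c_G(A)<600\sqrt n$, or
$$0\leq h^c_G(A)-\frac nb\leq\frac{(b-1)^2}{b}$$
for some integer $1\leq b\leq\sqrt n/10$.
\item If $A$ generates $G$, then either $w_G(A)<600\sqrt n$, or
$$-1\leq w_G(A)-\frac nb\leq\frac{(b-1)^2}{b}$$
for some integer $1\leq b\leq\sqrt n/10$. If $A$ contains the identity, the upper bound improves to $b-2$.
\end{enumerate}
\end{theorem}

For every $b$, each of these bounds is attained for infinitely many $n$. It follows that $c_k=\max(1,k-2)$ is optimal once $n$ is large in terms of $k$.

Our second theorem returns to the reason heights were defined. When the coheight is large, the inequality of Nathanson and Sullivan is an equality. Let $\Cay(G,A)$ be the digraph on $G$ with edges $x\to xa$ for $a\in A$.

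\begin{theorem}\label{fasthm}
Let $A$ generate a group $G$ of order $n$. If $h^c_G(A)\geq600\sqrt n$, then
$$\beta(\Cay(G,A))=h_G(A).$$
\end{theorem}

The order $\sqrt n$ in the hypothesis cannot be lowered. There are three-element subsets of $\Z_p$ with coheight $(1-o(1))\sqrt p$ whose height is at least $p^{3/4}$, although $\beta=O(\sqrt p)$.

We prove both theorems for vertex-transitive digraphs. The plan is to unroll a digraph of large diameter into an infinite periodic cover, and to measure displacement in the cover by counting vertices. The integrality of $b$ comes from this count. Related structure theorems are known. DeVos and Mohar \cite{DM} proved that small separations force a ring-like structure, under a stronger assumption on the diameter. Benjamini, Finucane and Tessera \cite{BFT} and Tessera and Tointon \cite{TT} described undirected vertex-transitive graphs in a much wider range of diameters, up to quasi-isometry and with ineffective constants. We need an exact and directed description, and we prove one from scratch.

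The paper is arranged as follows. In Section 2, we fix notation and find an undirected ball of small volume. In Section 3, we use it to build the cover, and in Section 4, we define levels on the cover. In Section 5, we prove Theorem \ref{gapthm} and its corollaries. In Section 6, we prove Theorem \ref{fasthm} and give the examples just mentioned. Section 7 lists open problems.

\section{Notation and small balls}

Throughout, $X$ is a connected digraph on $n\geq2$ vertices, and $\Gamma$ is a group of automorphisms acting transitively on the vertices. There are no loops or repeated edges, but $u\to v$ and $v\to u$ may both be edges. All indegrees and outdegrees have a common value $d$, so $X$ is strongly connected. Fix a vertex $o$, with stabilizer $\Gamma_o$.

We write $\dist(u,v)$ for the length of a shortest directed path from $u$ to $v$. The \emph{diameter} $D$ is the largest value of $\dist$, and the \emph{girth} $g$ is the length of a shortest directed cycle. Note that $g\leq D+1$. If $A$ generates a nontrivial group $G$ and $X=\Cay(G,A\setminus\{1\})$, then
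\begin{equation}\label{dictionary}
h^c_G(A)=g\mbox{ and }w_G(A)=\max(D,g)\quad\mbox{if }1\notin A,\qquad w_G(A)=D\quad\mbox{if }1\in A.
\end{equation}
The words \emph{neighbor}, \emph{walk} and \emph{ball} refer to the underlying undirected graph unless we say otherwise. We write $\rho$ for the undirected distance and $U(r)$ for the size of a ball of radius $r$.

\begin{definition}
The digraph $X$ is \emph{long} if $D\geq580\sqrt n$.
\end{definition}

The first lemma passes from directed to undirected growth. It is the averaging argument of Babai and Szegedy \cite{BS} and Coulhon and Saloff-Coste \cite{CS}, applied to the out-boundary.

\begin{lemma}\label{averaging}
Let $S$ be a set of vertices, and let $s$ be the number of vertices outside $S$ that receive an edge from $S$. Then $U(r)(|S|-rs)\leq|S|^2$ for every integer $r\geq0$.
\end{lemma}
\begin{proof}
Let $\Sigma=\{\gamma\in\Gamma\mid\gamma o\in S\}$, and set $\ell(x)=|\Sigma x\setminus\Sigma|/|\Gamma_o|$ for $x\in\Gamma$. Then $\ell(xy)\leq\ell(x)+\ell(y)$ and $\ell(x^{-1})=\ell(x)$, and $\ell$ vanishes on $\Gamma_o$. If $o\to xo$ is an edge, then so is $\gamma o\to\gamma xo$ for every $\gamma$, which gives $\ell(x)\leq s$. Hence $\ell(x)\leq s\,\rho(o,xo)$ for all $x$. The $U(r)|\Gamma_o|$ elements $x$ with $\rho(o,xo)\leq r$ therefore satisfy $|\Sigma x\cap\Sigma|\geq|\Gamma_o|(|S|-rs)$. The lemma follows because $\sum_{x\in\Gamma}|\Sigma x\cap\Sigma|=|\Sigma|^2=|\Gamma_o|^2|S|^2$.
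\end{proof}

\begin{lemma}\label{smallball}
If $X$ is long, there is a positive integer $R$ with $U(R)<n$ and $U(R)<R^2/5000$.
\end{lemma}
\begin{proof}
Let $S_j=\{v\mid\dist(o,v)\leq j\}$ and $J=\lfloor(D-1)/2\rfloor$. Choose $z$ with $\dist(o,z)=D$. The set $\{v\mid\dist(v,z)\leq J\}$ is disjoint from $S_J$, and it has the same size by double counting. So $|S_J|\leq n/2$.

Suppose that $|S_{j+1}|-|S_j|>\sqrt{|S_j|}/202$ for every $j<J$. Since $(x+1/405)^2\leq x^2+x/202$ for $x\geq1$, we get
$$\sqrt{n/2}\geq\sqrt{|S_J|}\geq1+\frac J{405}\geq\frac D{810},$$
so $D<573\sqrt n$, a contradiction. Thus some $S=S_j$ has $|S|\leq n/2$ and $s\leq\sqrt{|S|}/202$. Let $R=\lceil100\sqrt{|S|}\rceil$. Then $Rs<|S|/2$, and Lemma \ref{averaging} gives $U(R)<2|S|$. This implies both inequalities.
\end{proof}

\section{Normal words and an infinite cover}

In this section and the next, $X$ is long and $R$ is given by Lemma \ref{smallball}. Since $U(R)<n$, some vertex is at distance $R$ from $o$. Hence $U(R)>R$, and so $R>5000$. Multiplying the two inequalities of Lemma \ref{smallball} gives
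\begin{equation}\label{URbound}
U(R)/R<\sqrt n/70.
\end{equation}

We first find an automorphism that moves $o$ along a long geodesic. The method is classical for groups of linear growth; see Justin \cite{J} and Wilkie and van den Dries \cite{WD}. The next lemma shows that vertex stabilizers do not interfere with it.

For each neighbor $v$ of $o$, choose an element of $\Gamma$ taking $o$ to $v$. Call these elements \emph{letters}, and order them arbitrarily. For $\gamma\in\Gamma$, the word $a_1\cdots a_j$ traces the walk
$$\gamma o,\ \gamma a_1o,\ \gamma a_1a_2o,\ \dots,\ \gamma a_1\cdots a_jo.$$
For fixed $\gamma$, this is a bijection between words and walks starting at $\gamma o$. Order the words first by length and then lexicographically. A word $w$ is \emph{normal} if it is the least word taking $o$ to $wo$. The number $\sigma(j)$ of normal words of length $j$ equals the number of vertices $v$ with $\rho(o,v)=j$. A \emph{factor} of a word is a block of consecutive letters.

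\begin{lemma}\label{factors}
Every factor of a normal word is normal.
\end{lemma}
\begin{proof}
Consider a word $uwv$, and suppose that $w'<w$ and $w'o=wo$. Then $uw'o=uwo$. The walk traced by $v$ with $\gamma=uw$ is therefore traced by some word $v'$ of the same length with $\gamma=uw'$. So $uw'v'o=uwvo$. Whatever $v'$ is, we have $uw'v'<uwv$, so $uwv$ is not normal.
\end{proof}

Let $k$ be the least positive integer with $\sigma(k)\leq k$. Then $\sigma(j)\geq j+1$ for $j<k$. Comparing with $U(R)<R^2/5000$, we obtain
\begin{equation}\label{kbound}
U(k-1)>k^2/2\qquad\mbox{and}\qquad k<R/50.
\end{equation}

\begin{lemma}\label{axis}
There are $\alpha\in\Gamma$ and integers $\lambda,m$ such that $3k\leq\lambda<4k$, $0.88R<m\lambda\leq R$, and
$$\rho(o,\alpha^io)=|i|\lambda\qquad\mbox{for }|i|\leq m.$$
\end{lemma}
\begin{proof}
We use the argument of Morse and Hedlund \cite{MH}. Take a normal word of length $R$. For $0\leq j\leq k$, let $q(j)$ count its distinct factors of length $j$ that start in positions $1,\dots,R-k+1$. Then $q$ is nondecreasing, $q(0)=1$, and $q(k)\leq k$ by Lemma \ref{factors}. So $q(j)=q(j+1)$ for some $j<k$. At these starting positions, a factor of length $j$ thus determines the letter after it.

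Two of the positions $1,\dots,k+1$ start the same factor of length $j$. From the earlier of them up to position $R-k+1$, the word is then periodic, with some period at most $k$. Let $\lambda\in[3k,4k)$ be a multiple of this period, and let $m=\lfloor(R-2k)/\lambda\rfloor$. We have $m\lambda>R-6k>0.88R$, and our word has a factor $w^m$ with $w$ of length $\lambda$. Let $\alpha$ be the product of the letters of $w$. For $0\leq i\leq m$ the word $w^i$ is normal, so $\rho(o,\alpha^{\pm i}o)=i\lambda$.
\end{proof}

Set $K=\lfloor m\lambda/16\rfloor$. Since $\lambda<0.08R$ and $K>0.055R-1$, we have $\lambda\leq2K$. Let $W$ be the ball of radius $4K$ about $o$. For $v\in W$, let $\pi(v)$ be the least $i\in[-m,m]$ that minimizes $\rho(v,\alpha^io)$, and let
$$T=\{v\in W\mid\pi(v)=0\}.$$
The next lemma says that, near $o$, the graph is a thin tube with cross-section $T$.

\begin{lemma}\label{tube}
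\begin{enumerate}[(a)]
\item Every $v\in W$ has a unique expression $v=\alpha^iy$ with $y\in T$ and $|i|\leq m$. In it, $i=\pi(v)$ and $|i|\leq m/2$.
\item Every $y\in T$ satisfies $\rho(o,y)<K$.
\item $|T|<\lambda\sqrt n/60$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $i$ minimizes $\rho(v,\alpha^io)$, then $|i|\lambda\leq2\rho(o,v)\leq8K$, so $|i|\leq m/2$. Suppose that $v,\alpha^jv\in W$ and $|j|\leq m$. Then $|j|\lambda\leq\rho(o,\alpha^jv)+\rho(\alpha^jv,\alpha^jo)\leq8K$, so $|j|\leq m/2$ as well. Adding $j$ therefore takes the minimizing indices for $v$ onto those for $\alpha^jv$, and $\pi(\alpha^jv)=\pi(v)+j$. This proves uniqueness. It also proves existence, because $\alpha^{-\pi(v)}v$ is no farther from $o$ than $v$ is.

(b) Suppose that $y\in T$ and $\rho(o,y)\geq K$. Let $o=z_0,z_1,\dots,z_K$ be the first vertices of a geodesic from $o$ to $y$. Since $\pi(y)=0$, we have $\rho(z_j,\alpha^io)\geq j$ for $|i|\leq m$. Consider the points $\alpha^iz_j$, where $|i|\leq m/2$ and $j\in[0,K]$ is a multiple of $2k$. We claim that they are pairwise at distance at least $2k$.

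If $j<j'$ and $|i|\leq m$, then
$$\rho(\alpha^iz_j,z_{j'})\geq\rho(\alpha^io,z_{j'})-j\geq j'-j\geq2k.$$
For two points with the same $j$, let $1\leq i\leq m$ and $q=\lfloor m/i\rfloor$. Then $qi\lambda\geq m\lambda/2\geq8K$, so
$$q\,\rho(z_j,\alpha^iz_j)\geq\rho(z_j,\alpha^{qi}z_j)\geq qi\lambda-2K\geq\tfrac34qi\lambda.$$
Hence $\rho(z_j,\alpha^iz_j)\geq3\lambda/4>2k$, which proves the claim.

There are at least $m$ values of $i$ and at least $(K+1)/(2k)>m\lambda/(32k)$ values of $j$. The balls of radius $k-1$ about the points are disjoint, and they lie within distance $m\lambda/2+K+k\leq R$ of $o$. By \eqref{kbound},
$$U(R)>m\cdot\frac{m\lambda}{32k}\cdot\frac{k^2}2>\frac{(m\lambda)^2}{256}>\frac{R^2}{5000},$$
a contradiction.

(c) By (a), the sets $\alpha^iT$ with $|i|\leq m/2$ are disjoint, and by (b) they lie within distance $R$ of $o$. So $|T|/\lambda\leq U(R)/(m\lambda)<U(R)/(0.88R)$. Now apply \eqref{URbound}.
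\end{proof}

We next extend the tube indefinitely. Attach a disc to the underlying graph of $X$ along every closed walk of length at most $6K$, and let $Y$ be the $1$-skeleton of the universal cover of the resulting complex. Give the edges of $Y$ the directions of their images in $X$. Then $Y$ is connected, and every closed walk of length at most $6K$ in $X$ lifts to a closed walk in $Y$.

Every element of $\Gamma$ lifts to $Y$. Let $\tG$ be the group of all lifts, and let $N\leq\tG$ be the group of deck transformations. Then $\tG$ is vertex-transitive with finite vertex stabilizers, $N$ acts freely, and $X=Y/N$. Fix a vertex $\tO$ above $o$. Lift a geodesic from $o$ to $\alpha o$ so that it starts at $\tO$, and let $\ta$ be the lift of $\alpha$ that takes $\tO$ to its other end. Thus $\rho(\tO,\ta^i\tO)\leq|i|\lambda$ for all $i$.

\begin{prop}\label{cover}
\begin{enumerate}[(a)]
\item The digraph $Y$ is infinite.
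\item If $\rho(\tO,v)\leq2K$, then $\rho(v,\ta^i\tO)<K$ for some $i$ with $|i|\lambda<3K$.
\item Every vertex of $Y$ is at distance less than $K$ from some $\ta^i\tO$.
\item The group $\langle\ta\rangle$ has $t$ orbits on the vertices for some $t<\lambda\sqrt n/60$, and all are infinite.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Define a graph $Z$ on $T\times\Z$ by joining $(y,i)$ to $(y',i')$ when $|i-i'|\leq m$ and $\alpha^iy,\alpha^{i'}y'$ are neighbors. By Lemma \ref{tube}, each neighbor of a point of $T$ lies in $W$ and so has a unique expression $\alpha^ey'$ with $y'\in T$ and $|e|\leq m$. Hence $(y,i)\mapsto\alpha^iy$ is a covering map.

A walk inside $W$ lifts to $Z$ by $v\mapsto(\alpha^{-\pi(v)}v,\pi(v))$. A closed walk of length at most $6K$ based in $T$ stays inside $W$, so its lift from $T\times\{0\}$ is closed. The shift $(y,i)\mapsto(y,i+1)$ is an automorphism covering $\alpha$, so all lifts of all closed walks of length at most $6K$ are closed. It follows that $Y$ covers the component of $(o,0)$ in $Z$. A geodesic from $o$ to $\alpha o$ lies in $W$ and lifts to a path from $(o,0)$ to $(o,1)$. So that component is infinite.

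(b) Let $\bar v$ be the image of $v$ in $X$, and let $i=\pi(\bar v)$. By Lemma \ref{tube}, $\rho(\bar v,\alpha^io)<K$, and so $|i|\lambda<3K$. There is a walk in $Y$ from $\ta^i\tO$ through $\tO$ to $v$ of length less than $5K$. Its image, followed by a geodesic from $\bar v$ to $\alpha^io$, is a closed walk of length less than $6K$. So this geodesic lifts to a path from $v$ to $\ta^i\tO$.

(c) By (b) and its translates under $\ta$, the set of vertices with this property contains all of its neighbors. Since $Y$ is connected, it is the whole vertex set.

(d) By (c) and the proof of (b), every orbit contains a vertex that is within distance $K$ of $\tO$ and lies above $T$. Distinct vertices within distance $K$ of $\tO$ have distinct images in $X$, so $t\leq|T|$. By (a), some orbit is infinite. Any two orbits lie within a bounded distance of each other, so all are infinite.
\end{proof}

\section{Levels on the cover}

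We now assign a real \emph{level} to each vertex of $Y$, in such a way that there is on average one vertex per unit of level. The counting device is a standard one for graphs with two ends; compare \cite[Section 3]{DM}. Given a function $\theta$ on the vertices of $Y$, the \emph{step} of an edge $e=(u\to v)$ is $s(e)=\theta(v)-\theta(u)$.

\begin{theorem}\label{levels}
Let $X$ be long. There is a real function $\theta$ on the vertices of $Y$ with the following properties.
\begin{enumerate}[(a)]
\item Each $\gamma\in\tG$ satisfies $\theta(\gamma v)=\pm\theta(v)+c$ for all $v$, where the sign and the integer $c$ depend only on $\gamma$. We call $\gamma$ a \emph{translation by $c$} if the sign is $+$, and a \emph{reflection} otherwise.
\item If $\gamma$ is a translation by $c>0$, then $\langle\gamma\rangle$ has exactly $c$ orbits, and every half-open interval of length $c$ contains the levels of exactly $c$ vertices.
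\item One of two cases holds.

\emph{Type I:} the translations act transitively.

\emph{Type II:} the translations have two orbits, which the reflections exchange. For some $\delta\geq0$, all edges between the orbits have $|s(e)|\leq\delta$, and every vertex has outgoing edges to the other orbit with steps $\delta$ and $-\delta$.
\item The number $B=\max_e|s(e)|$ satisfies $0<B<\sqrt n/20$.
\item The deck group $N$ is generated by a translation $\nu$ by $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Choose representatives of the $t$ orbits of $\ta$, and let $P$ consist of their images under the $\ta^i$ with $i\geq0$. Call two sets \emph{close} if their symmetric difference is finite. The set $P$ has finite edge boundary.

Let $Q$ be any set with finite edge boundary, and let $F$ be a finite connected set containing the representatives and their images under $\ta$. For large $|i|$, the set $\ta^iF$ lies in $Q$ or in its complement, and consecutive sets $\ta^iF$ overlap. So if $Q$ and its complement are both infinite, exactly one of them is close to $P$. Hence $\tG$ acts on the sets close to $P$: let $\gamma*Q$ be whichever of $\gamma Q$ and its complement is close to $P$.

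For $Q$ close to $P$, put $\iota(Q)=|P\setminus Q|-|Q\setminus P|$. This takes every integer value, and $\iota(Q')-\iota(Q)=|Q\setminus Q'|-|Q'\setminus Q|$. The last expression is preserved by automorphisms and negated by complementation. Therefore
$$\iota(\gamma*Q)=\pm\iota(Q)+c,$$
where the sign and the integer $c$ depend only on $\gamma$. This defines an action of $\tG$ on $\R$ by the maps $x\mapsto\pm x+c$, in which $\ta$ acts by $x\mapsto x+t$. The stabilizer of $\tO$ is finite, so it fixes a point $x_0\in\R$. Define $\theta(\gamma\tO)=\gamma x_0$.

(b) Each orbit of a translation by $c$ has exactly one vertex with level in a given half-open interval of length $c$. Count the vertices with level in $[0,ct)$ using both $\gamma$ and $\ta$. This shows that $t$ times the number of orbits of $\gamma$ is $ct$.

(c) The translations form a subgroup of index at most $2$. Suppose that it is not transitive. Then it has two orbits and contains the stabilizer of $\tO$. That stabilizer is finite and so acts trivially on $\R$, which leaves us free to choose $x_0$. Raising $x_0$ raises the levels in one orbit and lowers those in the other.

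Let $\Delta$ be the set of steps of the edges from the first orbit to the second. Applying a reflection shows that the edges from the second orbit to the first have the set of steps $-\Delta$. In particular, $\Delta$ is nonempty. Choose $x_0$ so that $\max\Delta=-\min\Delta$, and let $\delta$ be this value.

(d) We have $B>0$ because $t>0$. By (c), in either type every vertex has a neighbor whose level is higher by exactly $B$. So some $v$ with $\rho(\tO,v)\leq2K$ has $\theta(v)-\theta(\tO)=2KB$. Proposition \ref{cover}(b) gives $2KB\leq3Kt/\lambda+KB$. Thus
\begin{equation}\label{Bbound}
B\leq3t/\lambda<\sqrt n/20.
\end{equation}

(e) Suppose that $\gamma\in N$ is a reflection or a translation by $0$. The vertices $\ta^i\tO$ have levels spaced $t$ apart, so one of them, say $v=\ta^i\tO$, satisfies $|\theta(\gamma v)-\theta(v)|\leq t$. By Proposition \ref{cover}(c), $\gamma v$ is within distance $K$ of some $\ta^j\tO$. Then $|j-i|t\leq t+KB$, and \eqref{Bbound} gives
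$$\rho(v,\gamma v)\leq K+|j-i|\lambda\leq4K+\lambda\leq6K.$$
A geodesic from $v$ to $\gamma v$ projects to a closed walk of length at most $6K$, so it is itself closed. Hence $\gamma v=v$ and $\gamma=1$.

It follows that $N$ embeds in the group of integer translations of $\R$. Since $Y$ is infinite, $N$ is generated by a translation by some $c>0$. It has $n$ orbits, so $c=n$ by (b).
\end{proof}

\section{Coheight and width}

Let $X$ be long. Define
$$b^+=\max\big(0,\max_es(e)\big),\qquad b^-=\max\big(0,-\min_es(e)\big),\qquad b=b^++b^-.$$
In Type I, every step is the amount of a translation. In Type II, $b^+=b^-=B$, and $2B$ is the difference between two levels in the same orbit. So in both types there is a translation by $b$. In particular, $b$ is an integer with $1\leq b<\sqrt n/10$. Replacing $\theta$ by $-\theta$ and $\nu$ by $\nu^{-1}$ exchanges $b^+$ and $b^-$, and we do this freely.

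Our upper bounds all use the following construction. Let $\gamma$ be a translation by $c>0$, and form the quotient $Y/\langle\gamma\rangle$, keeping loops and multiple edges. Its edges inherit steps. It is connected, has $c$ vertices, and has all indegrees and outdegrees equal to $d$. Hence it is strongly connected. For a directed walk $P$, let $s(P)$ be the sum of its steps.

\begin{lemma}\label{splice}
Let $u,z$ be vertices of $Y$, and let $L$ be a directed walk from $u$ to $\gamma u$. Let $P$ be a directed path in $Y/\langle\gamma\rangle$ from the class of $u$ to the class of $z$. If $\theta(z)-\theta(u)>s(P)-c$, then there is a directed walk from $u$ to $z$ that consists of zero or more translates of $L$ followed by a lift of $P$.
\end{lemma}
\begin{proof}
The lift of $P$ that ends at $z$ starts at $\gamma^ju$ for some integer $j$. We have $jc=\theta(z)-\theta(u)-s(P)>-c$, so $j\geq0$. Precede this lift by $L,\gamma L,\dots,\gamma^{j-1}L$.
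\end{proof}

When $b^+>0$, define the \emph{loss} of an edge to be $1-s(e)/b^+$. It lies in $[0,b/b^+]$. An edge is \emph{steep} if its loss is $0$. The length of a directed walk $P$ is $s(P)/b^+$ plus its total loss.

\begin{theorem}\label{girththm}
Let $X$ be long. Then either $g\leq b$, or all steps are nonzero and of the same sign and
$$0\leq g-\frac nb\leq\frac{(b-1)^2}b.$$
\end{theorem}
\begin{proof}
Suppose first that the steps are neither all positive nor all negative. Then some infinite directed walk has its levels in a half-open interval of length $b$. In Type II, alternate the steps $\delta$ and $-\delta$. In Type I, repeat the step $0$ if it occurs. Otherwise $b^+,b^->0$, and from any level in $[0,b)$ one of the steps $b^+$ and $-b^-$ stays in $[0,b)$. By Theorem \ref{levels}(b), the walk visits at most $b$ vertices, so $g\leq b$.

Now suppose that all steps are positive. Then we are in Type I, and the steps are integers in $[1,b]$. A directed cycle of $X$ lifts to a path whose total step is a positive multiple of $n$, so $g\geq n/b$. For the upper bound, take a steep edge $u\to\gamma u$, where $\gamma$ is a translation by $b$. Choose a directed path $P$ in $Y/\langle\gamma\rangle$ from the class of $u$ to that of $\nu u$. It has at most $b-1$ edges, each with loss at most $1-1/b$, and $s(P)<b^2<n$. Lemma \ref{splice} gives a directed walk from $u$ to $\nu u$ of length at most $n/b+(b-1)(1-1/b)$. Its image in $X$ is closed.
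\end{proof}

For the diameter we must reach every vertex, and in both types. The next lemma handles targets that lie well above the starting point.

\begin{lemma}\label{climb}
Suppose that $b^+>0$. Let $u,z$ be vertices of $Y$ with $H=\theta(z)-\theta(u)\geq(b-1)b^+$. Then
$$\dist(u,z)\leq\frac H{b^+}+b-\frac b{b^+}.$$
\end{lemma}
\begin{proof}
We need a directed walk from $u$ to $z$ with total loss at most $b-b/b^+$. In each case we apply Lemma \ref{splice} with $L$ made of steep edges. At most $b-1$ edges are used outside the translates of $L$, so the hypothesis of that lemma follows from our assumption on $H$.

In Type I, let $L$ be one steep edge, so that $c=b^+$. The path $P$ has at most $b^+-1$ edges, and its loss is at most $(b^+-1)b/b^+$, as required.

In Type II, each edge has loss at most $2$, and we need total loss at most $b-2$. Suppose first that $\delta=B$. For every vertex $v$, two steep edges lead from $v$, through the other orbit, to $\gamma_vv$, where $\gamma_v$ is a translation by $b$. Take $\gamma=\gamma_u$. The group $\langle\gamma\rangle$ has finite index in $\tG$, because it has finitely many orbits and the vertex stabilizers are finite. So a positive power of each $\gamma_v$ lies in $\langle\gamma\rangle$. It follows that every strong component formed by the steep edges of $Y/\langle\gamma\rangle$ has at least two vertices, and there are at most $b/2$ such components. Choose $P$ to visit each of them at most once and to use only steep edges inside them. At most $b/2-1$ of its edges are not steep, so its loss is at most $b-2$.

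Finally, suppose that $\delta<B$. Then steep edges stay within an orbit, and in at least one orbit every vertex has a steep outgoing edge. If $u$ has none, begin with an edge of step $\delta$ to the other orbit, at a loss of $1-\delta/B$. Now let $L$ be one steep edge, so that $c=B$. If $P$ has at most $B-2$ edges, the total loss is at most $2(B-2)+1$. If it has $B-1$ edges, then it visits every class, so one of its edges joins the two orbits. The total loss is then at most
$$2(B-2)+(1+\delta/B)+(1-\delta/B)=b-2.$$
This proves the last case.
\end{proof}

\begin{theorem}\label{diamthm}
If $X$ is long, then
$$-1\leq D-\frac nb\leq b-2.$$
\end{theorem}
\begin{proof}
Fix a vertex $u$ of $Y$. Every vertex of $X$ has a lift within directed distance $D$ of $u$. The levels of these lifts lie in a closed interval of length $Db$, so $n\leq(D+1)b$ by Theorem \ref{levels}(b). This is the lower bound.

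For the upper bound, fix a vertex of $X$. We must reach one of its lifts $z$ from $u$. By choosing the lift, we can place $H=\theta(z)-\theta(u)$ in any half-open interval of length $n$.

Suppose first that one of $b^+,b^-$ is zero, say $b^-=0$. Then we are in Type I. Take a steep edge $u\to\gamma u$, where $\gamma$ is a translation by $b$, and a spanning tree of $Y/\langle\gamma\rangle$ directed away from the class of $u$. Let $M$ be the largest total step of a path from the root in this tree. Choose $z$ with
$$M-b<H\leq M-b+n.$$
Lemma \ref{splice} applies to the tree path to the class of $z$. If that path has loss $\ell$, then
$$\dist(u,z)\leq\frac Hb+\ell\leq\frac nb-1+\frac Mb+\ell.$$
For each of the $b-1$ edges $e$ of the tree, $s(e)/b$ and the loss of $e$ are nonnegative and have sum $1$. Hence $M/b+\ell\leq b-1$, which gives the bound.

Now suppose that both are positive, say $0<b^+\leq b^-$. If there is a lift $z$ with $(b-1)b^+\leq H\leq n-(b-1)b^-$, apply Lemma \ref{climb} to $z$, and apply it with $-\theta$ to $\nu^{-1}z$. We get
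$$b^+\dist(u,z)+b^-\dist(u,\nu^{-1}z)\leq(H+bb^+-b)+(n-H+bb^--b)=n+b(b-2),$$
so one of the two distances is at most $n/b+b-2$.

Otherwise some lift has $-(b-1)b^-<H<(b-1)b^+$. Walk down from $u$ with steps $-b^-$, after one initial step $-\delta$ if that is needed in Type II. Stop as soon as $z$ is higher than the current vertex by at least $(b-1)b^+$. This takes at most $2b-1$ edges, and the difference in level is then less than $(b-1)b^++b^-$. By Lemma \ref{climb}, at most $2b-2$ further edges reach $z$. The total is less than $4b<n/b$, and $b\geq2$, so the bound holds here too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gapthm}]
Suppose that $A$ generates $G$ and that its coheight or its width is at least $600\sqrt n$. By \eqref{dictionary} and $g\leq D+1$, the digraph $\Cay(G,A\setminus\{1\})$ is long. Since $b<\sqrt n/10$ and $b-2<(b-1)^2/b$, both statements follow from Theorems \ref{girththm} and \ref{diamthm}.

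In part (a), $A$ may generate a subgroup of index $r>1$. Apply the result in that subgroup to obtain an integer $b_0$, and let $b=rb_0$. The inequalities hold because $(b-1)^2/b$ increases with $b$. Also $600\sqrt n\leq h^c_G(A)\leq2n/b$, so $b\leq\sqrt n/10$.
\end{proof}

\begin{remark}
Fix $b$ and let $n$ be large. The subset $\{1,b\}$ of the additive group $\Z_n$ has coheight $n/b$ when $b$ divides $n$. When $n\equiv-1\pmod b$, its coheight and width both equal $n/b+(b-1)^2/b$. When $b$ divides $n$, the set $\{0,1,b\}$ has width $n/b+b-2$, and the subset $\{0,1\}\times\Z_b$ of $\Z_{n/b}\times\Z_b$ has width $n/b-1$. So every error term in Theorem \ref{gapthm} is attained.
\end{remark}

The height of a hyperplane over $\Z_p$ is the coheight of the set of coefficients of its equation \cite[Section 3]{B}. Theorem \ref{gapthm}(a) thus gives Batson's main theorem with the threshold $600\sqrt p$ in every dimension. It also improves the rate $O(\log\log p/\log p)$ of \cite[Corollary 4.7]{B}.

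\begin{corollary}
For subsets of a group of order $n$, every value of $h^c_G(A)/n$ and $w_G(A)/n$ is within $O(n^{-2/3})$ of $\{1/b\mid b\in\Z^+\}$, with an absolute implied constant. The exponent $2/3$ is best possible.
\end{corollary}
\begin{proof}
A value $x\leq2n^{-1/3}$ lies between two consecutive reciprocals that differ by $O(x^2)$. If $x>2n^{-1/3}$ and $n$ is large, Theorem \ref{gapthm} gives $|x-1/b|\leq b/n$ and $x\leq2/b$, so $b<n^{1/3}$. For sharpness, let $n=4b^3-1$ and $A=\{1,b\}\subseteq\Z_n$. The coheight divided by $n$ is $1/b+(1+o(1))/(4b^2)$, and $1/b$ is the nearest reciprocal.
\end{proof}

The \emph{order} of a basis $A$ of $\Z_n$ is the least $r$ for which the $r$-fold sumset of $A$ is $\Z_n$. It is unchanged by translating $A$, and it equals the width when $0\in A$. So the next statement answers Hegarty's question for large $n$.

\begin{corollary}
Let $k\geq1$, and let $G$ have order $n\geq\max(600^2k^2,k^3)$. If $A$ generates $G$, contains the identity, and has $w_G(A)\geq n/k$, then
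$$\Big|w_G(A)-\frac nb\Big|\leq\max(1,k-2)$$
for some integer $1\leq b\leq k$. The constant is best possible, even for cyclic groups.
\end{corollary}
\begin{proof}
Take $b$ from Theorem \ref{gapthm}(b). If $b>k$, then $w_G(A)\leq n/b+b-2\leq n/(k+1)+k-1<n/k$, a contradiction. For sharpness, take $\{0,1,k\}\subseteq\Z_n$ with $k$ dividing $n$ when $k\geq3$, and $\{0,1\}$ when $k=2$. (For $k=1$ no set satisfies the hypothesis, and the sharpness assertion is meant for $k\geq2$.)
\end{proof}

In \cite{H}, the basis $\{0,1,k\}$ is said to give $c_k\geq k-2+1/k$. For large $n$ its order is $\lfloor n/k\rfloor+k-2$, so for $k\geq3$ the bound it gives is $k-2$, in agreement with the corollary.

\section{Heights and feedback arc sets}

A \emph{feedback arc set} is a set of edges meeting every directed cycle, so $\beta(X)$ is the least size of one. To compute it, we need a better bound on the length of the path $P$ in Lemma \ref{splice}.

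\begin{lemma}\label{eulerian}
Consider a connected directed multigraph on $c$ vertices, with loops allowed, in which all indegrees and outdegrees equal $d$. Suppose that at most $\mu$ edges go from any given vertex to any given vertex. Then its directed diameter is less than $3c\mu/d$.
\end{lemma}
\begin{proof}
Let $V_0,\dots,V_j$ be the nonempty sets of vertices at directed distance $0,\dots,j$ from a fixed vertex, and let $V_{-1}=V_{j+1}=\emptyset$. The set $V_0\cup\dots\cup V_{i-1}$ has as many entering edges as leaving edges, hence at most $\mu|V_{i-1}||V_i|$. Counting the edges that start in $V_i$ gives
$$d|V_i|\leq\mu|V_i|\big(|V_{i-1}|+|V_i|+|V_{i+1}|\big).$$
Divide by $|V_i|$ and sum over $i$ to get $(j+1)d\leq3c\mu$.
\end{proof}

Suppose that $g\geq600\sqrt n$. Then $X$ is long, and by Theorem \ref{girththm} we may assume that all steps are positive. A reflection would negate steps, so $\tG$ consists of translations. The $d$ edges leaving a vertex of $Y$ therefore have the same steps $s_1,\dots,s_d\in\{1,\dots,b\}$ at every vertex.

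\begin{theorem}\label{betathm}
If $g\geq600\sqrt n$, then $\beta(X)=s_1+\dots+s_d$.
\end{theorem}
\begin{proof}
Let $\Phi=s_1+\dots+s_d$. By Theorem \ref{levels}(b), exactly $s_i$ vertices have level in $[-s_i,0)$. So exactly $\Phi$ edges of $Y$ go from a negative level to a nonnegative one. A directed cycle of $X$ lifts to a two-way infinite path that uses one of them. Hence $\beta(X)\leq\Phi$.

Conversely, let $F$ be a feedback arc set. For an edge $e$ of $X$, let $f(e)$ be the proportion of $\gamma\in\Gamma$ with $\gamma e\in F$. Every closed directed walk of positive length has $f$-weight at least $1$. The weight is $\Gamma$-invariant and has total $|F|$, so the edges leaving any one vertex have weight $|F|/n$. Pull $f$ back to $Y$, and write
$$f(e)=\kappa s(e)+\varepsilon(e),\qquad\mbox{where }\kappa=\min_e\frac{f(e)}{s(e)}.$$
The numbers $\varepsilon(e)$ are nonnegative, and their sum over the edges leaving a vertex is
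$$\xi=|F|/n-\kappa\Phi.$$
In particular, $\varepsilon(e)\leq\xi$ for all $e$.

Choose an edge $u\to\gamma u$ on which $\varepsilon$ vanishes, where $\gamma$ is a translation by some $c\leq b$. The levels in an orbit of $\gamma$ are spaced $c$ apart, and all steps lie in $(0,b]$. So the edge multiplicities of $Y/\langle\gamma\rangle$ are at most $\lceil b/c\rceil\leq2b/c$. By Lemma \ref{eulerian}, a shortest directed path $P$ from the class of $u$ to that of $\nu u$ has at most $6b/d$ edges. Also $s(P)<cb<n$. Lemma \ref{splice} gives a directed walk from $u$ to $\nu u$ on which $\varepsilon$ vanishes outside the lift of $P$. Its total step is $n$ and its image in $X$ is closed, so
$$1\leq\kappa n+\frac{6b}d\,\xi.$$
Multiply by $\Phi$, and use $\Phi\leq bd$ and $6b^2\leq n$. We obtain
$$\Phi\leq\kappa n\Phi+6b^2\xi\leq n(\kappa\Phi+\xi)=|F|,$$
as desired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fasthm}]
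Let $X=\Cay(G,A)$. The inequality $\beta(X)\leq h_G(A)$ is proved as in \cite{NS}. Given a homomorphism $\chi:G\to\Z_n$, delete each edge $x\to xa$ with $[\chi(x)]+[\chi(a)]>n$. The fibers of $\chi$ over its image have equal size, so exactly $[\chi(a)]$ edges are deleted for each $a$. The function $[\chi(x)]$ strictly increases along all remaining edges.

For the reverse inequality, let $\Gamma=G$ act by left multiplication, and apply Theorem \ref{betathm}. The lifts of $x\in G$ are translations whose amounts agree modulo $n$, by Theorem \ref{levels}(e). Their common residue defines a homomorphism $\chi:G\to\Z_n$. A lift of the edge $1\to a$ has step congruent to $\chi(a)$, and this step lies in $\{1,\dots,b\}$, so it equals $[\chi(a)]$. Hence $h_G(A)\leq s_1+\dots+s_d=\beta(X)$.
\end{proof}

Just below $\sqrt n$, the height can exceed $\beta$ by a power of $n$.

\begin{prop}\label{example}
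Let $p$ be a large prime, let $q=\lfloor p^{1/4}\rfloor-1$, and let $A=\{-1,q^2,q^2+q\}\subseteq\Z_p$. Then
$$h^c_{\Z_p}(A)=q^2+1,\qquad h_{\Z_p}(A)\geq p^{3/4},\qquad\beta(\Cay(\Z_p,A))\leq(3+o(1))\sqrt p.$$
\end{prop}
\begin{proof}
A sum of at most $q^2$ of the three integers has absolute value at most $q^4+q^3<p$, so it vanishes modulo $p$ only if it vanishes in $\Z$. A nonempty sum that vanishes in $\Z$ has a positive term and at least $q^2$ terms equal to $-1$. So the coheight is $q^2+1$.

For a nontrivial homomorphism $\chi$, put $x=[\chi(-1)]/p\in(0,1)$. Then $\sum_a[\chi(a)]=p(x+y+y')$, where $y$ and $y'$ are the fractional parts of $-q^2x$ and $-(q^2+q)x$. Suppose that $x+y+y'<1/(q+1)$. The numbers $y$ and $y'+qx$ lie in $[0,1)$ and agree modulo $1$, so $y\geq qx$. But $q^2x+y$ is a positive integer, which gives $1\leq(q+1)y<1$. This contradiction shows that the height is at least $p/(q+1)\geq p^{3/4}$.

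Finally, label the vertices $0,\dots,p-1$. Delete the $2q^2+q$ edges at which adding $q^2$ or $q^2+q$ wraps around modulo $p$. Delete also the $\lceil p/q^2\rceil$ edges $v\to v-1$ with $q^2$ dividing $v$. Each remaining edge either increases $\lfloor v/q^2\rfloor$, or preserves it and decreases $v$. So no directed cycle remains.
\end{proof}

\section{Conclusion and open problems}

Above a constant multiple of $\sqrt n$, the girth and diameter of a vertex-transitive digraph are governed by a single integer $b$, with the same error terms as the sets $\{1,b\}$ in cyclic groups. When the girth is that large, the Nathanson height gives the size of a minimum feedback arc set.

We have not tried to optimize the constant $600$. In Theorem \ref{fasthm}, Proposition \ref{example} shows that it cannot be replaced by a number less than $1$, and it would be interesting to know the best value. For Theorem \ref{gapthm}, we ask whether any exception is needed: does every vertex-transitive digraph with $n$ vertices and girth $g$ satisfy $g\leq n/b+(b-1)^2/b$ for $b=\lceil n/g\rceil$?

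Our method makes no use of a large degree. We do not know whether Theorem \ref{fasthm} holds under the weaker hypothesis $h^c_G(A)\geq C\sqrt{n/|A|}$. The method also says nothing about the range $p/4<|A|<p/3$, in which Nathanson and Sullivan left the conjecture of \cite{CSS} undecided for Cayley digraphs of $\Z_p$.

\begin{thebibliography}{99}

\bibitem{BS} L. Babai and M. Szegedy, Local expansion of symmetrical graphs, \emph{Combin. Probab. Comput.} 1 (1992).

\bibitem{B} J. Batson, Nathanson heights in finite vector spaces, arXiv preprint, October 2007.

\bibitem{BFT} I. Benjamini, H. Finucane and R. Tessera, On the scaling limit of finite vertex transitive graphs with large diameter, arXiv:1203.5624.

\bibitem{CSS} M. Chudnovsky, P. Seymour and B. Sullivan, Cycles in dense digraphs, \emph{Combinatorica} 28 (2008), 1--18.

\bibitem{CS} T. Coulhon and L. Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, \emph{Rev. Mat. Iberoamericana} 9 (1993).

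\bibitem{DM} M. DeVos and B. Mohar, Small separations in vertex transitive graphs, arXiv:1110.4885.

\bibitem{DHH} P. Dukes, P. Hegarty and S. Herke, On the possible orders of a basis for a finite cyclic group, \emph{Electron. J. Combin.} 17 (2010), R79.

\bibitem{H} P. Hegarty, On the possible orders of a basis for a finite cyclic group, arXiv:0906.5484.

\bibitem{J} J. Justin, Groupes et semi-groupes \`a croissance lin\'eaire, \emph{C. R. Acad. Sci. Paris} 273 (1971).

\bibitem{MH} M. Morse and G. A. Hedlund, Symbolic dynamics, \emph{Amer. J. Math.} 60 (1938).

\bibitem{N} M. B. Nathanson, Heights on the finite projective line, \emph{Int. J. Number Theory} 5 (2009).

\bibitem{NS} M. B. Nathanson and B. D. Sullivan, Heights in finite projective space, and a problem on directed graphs, arXiv:math/0703418.

\bibitem{O} K. O'Bryant, Gaps in the spectrum of Nathanson heights of projective points, \emph{Integers} 7 (2007).

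\bibitem{TT} R. Tessera and M. Tointon, A finitary structure theorem for vertex-transitive graphs of polynomial growth, arXiv:1908.06044.

\bibitem{WD} A. J. Wilkie and L. van den Dries, An effective bound for groups of linear growth, \emph{Arch. Math.} 42 (1984).

\end{thebibliography}

\end{document}
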